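\documentclass[11pt]{article}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\title{Learning and Selling under Corrupted Feedback:\\ Optimal Regret for Contextual Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contextual pricing, a seller offers products whose values are an unknown linear function of $d$ features, and she observes only whether each product sells. We study this problem when an adversary corrupts the feedback in up to $C$ of the $T$ rounds, marking each such round before its price is drawn. Earlier regret bounds multiply $C$ by the dimension or by a function of the horizon. We remove both factors by interleaving a \emph{two-level price test} with sparse, randomly timed \emph{learning rounds}. Without any knowledge of $C$, our seller has expected regret $O(C+d\log T)$, and with a smaller step size she has regret $O(C+d\log T\log(2/\delta))$ with probability $1-\delta$. Given an upper bound $K$ on $C$, she has expected regret $O(C+d\log(2dK)+d\log\log T)$. Lower bounds show that all three guarantees are optimal among those linear in $C$, once $T$ and $K$ exceed a fixed polynomial in $d$ and $\log(1/\delta)$. For known $C$, the expected regret is $O(C+d\log d+d\log\log T)$, a rate that no deterministic seller can attain.
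\end{abstract}

\section{Introduction}

A seller who posts prices learns about her buyers one bit at a time. When values are linear in $d$ observed features and every answer is truthful, this feedback is very informative. Over $T$ adversarially chosen products, she can keep her lost revenue at $O(d\log\log T+d\log d)$ \citep{LPS}, and the dependence on $T$ is optimal \citep{KL}. The algorithms behind this rate discard every parameter that contradicts an answer, so one wrong answer can ruin them.

\citet{KLPS} therefore introduced a model in which up to $C$ answers are arbitrary. For the related task of \emph{estimating} the values, \citet{PPS} showed that corruption costs only an additive $O(C)$. The optimal rate for \emph{pricing} has remained open. To our knowledge, the best bounds for known $C$ are $O(Cd\log\log T)$ \citep{GGPS} and $O(Cd+d^2\log T)$ \citep{CS}. For unknown $C$, the latter work obtains $O(Cd+d^2\log T+d\log^2T)$ with high probability.

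The difficulty is that the two kinds of error are not equally visible. An overestimate leads to a rejected price, which the seller sees. An underestimate leads to a sale, which looks like success. To expose it she must post a price that she expects to be rejected, and she must do so in every direction of the feature space. We ask:

\begin{center}
\emph{Can a seller pay only a constant for each corrupted round, in every dimension,\\ and what is the least she must pay in addition?}
\end{center}

Our approach resembles the work of \citet{YB} on steering no-regret players in unknown games. Their mediator locates a threshold by testing \emph{two} payment levels on either side of a midpoint, and she updates only on certified one-sided conclusions. She also confines learning to a sparse set of rounds, where she restarts at ever finer accuracy while acting on the last completed estimate. Both parts of this design have analogues in our pricing algorithms, with which we obtain the following results.

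\begin{itemize}
\item In Section~\ref{sec:unknown}, we present the \emph{Learn--Sell} algorithm (Algorithm~\ref{alg:ls}), which does not know $C$. It attains regret $O(C+d\log T)$ in expectation, or $O(C+d\log T\log(2/\delta))$ with probability $1-\delta$ (Theorem~\ref{thm:unknown}). Proposition~\ref{prop:adapt} gives matching lower bounds for both.

\item In Section~\ref{sec:known}, we present \emph{Layered Learn--Sell} (Algorithm~\ref{alg:layer}). Its expected regret is $O(C+d\log(2dK)+d\log\log T)$ for every $C$ up to a given bound $K$ (Theorem~\ref{thm:known}), and Proposition~\ref{prop:known} shows that this is optimal. For known $C$, we recover the corruption-free rate of \citet{LPS} plus $O(C)$. With no bound on $C$, we obtain $O(C^{1+\alpha}+d\log d+d\log\log T)$ for any fixed $\alpha>0$.
\end{itemize}

These results concern regret only. Our algorithms take time exponential in $d$.

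\subsection{Related Work}

The corruption-free problem was posed in one dimension by \citet{KL}. The contextual version was developed by \citet{CLP}, \citet{LPV}, \citet{PS} and \citet{LPS}. The search procedure in Section~\ref{sec:bracket} is a single scale of the algorithm of \citet{LPS}, and our doubly exponential sequence of accuracies goes back to \citet{KL}.

Closest to our results are the works in Table~\ref{tab:comp}. \citet{GGPS} reduce the corrupted problem to the corruption-free one. \citet{KSCM} separate $C$ from $T$ for $d=1$, by checking both ends of a candidate interval and testing the upper end with decaying probability. \citet{CS} separate $C$ from $T$ in all dimensions. They also show that, for unknown $C$ and $d=1$, regret $O(C)+o(\log^2T)$ cannot hold with high probability. At $\delta=1/T$, Theorem~\ref{thm:unknown} replaces their term $Cd$ by $C$ and removes their term $d^2\log T$. Proposition~\ref{prop:adapt} gives a lower bound with the correct dependence on $d$ and $\delta$. \citet{GGPS} also give a lower bound against the rate $O(C+d\log\log T)$, which we discuss in Remark~\ref{rem:ggps}.

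\begin{table}[t]
\centering
\caption{Regret of contextual pricing with $C$ corrupted rounds.}
\label{tab:comp}
\small
\begin{tabular}{lll}
\toprule
\textbf{Reference} & \textbf{Budget} & \textbf{Regret}\\
\midrule
\citet{KLPS} & unknown & $O(d^3(C+1)\,\mathrm{polylog}(dT))$, w.h.p.\\
\citet{KSCM}, $d=1$ & unknown & $O(C+\log^2T)$, w.h.p.\\
\citet{CS} & unknown & $O(Cd+d^2\log T+d\log^2T)$, w.h.p.\\
Theorem~\ref{thm:unknown} & unknown & $O(C+d\log^2T)$, w.h.p.\\
Theorem~\ref{thm:unknown} & unknown & $O(C+d\log T)$, expected\\
\midrule
\citet{GGPS} & known & $O(Cd\log\log T)$\\
\citet{KSCM}, $d=1$ & known & $O(C+\log T)$\\
\citet{CS} & known & $O(Cd+d^2\log T)$\\
Theorem~\ref{thm:known} & known & $O(C+d\log d+d\log\log T)$, expected\\
\bottomrule
\end{tabular}
\end{table}

Our estimator builds on \citet{PPS}, who maintain a log-concave density and query its centroid. They do so in every round, which a seller cannot afford. We query with probability equal to the spread of the density and correct by importance weighting, as in label-efficient prediction \citep{CLS}. The new ingredient is a kinked update under which one potential controls both the estimation error and the number of queries.

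Finally, the weight update in Section~\ref{sec:sell} is the weighted majority rule \citep{LW}, whose use against lies is in the tradition of \citet{RMKWS}. \citet{PPS} use a related window around a median. Protecting copies of an algorithm by running them on random subsamples is due to \citet{LMP} and was brought to contextual search by \citet{KLPS}.

\section{Preliminaries}\label{sec:prelim}

We write $\Ball$ for the Euclidean unit ball in $\mathbb R^d$, $\mathbf 1\{\cdot\}$ for an indicator, and $u_+:=\max\{u,0\}$. Logarithms are natural, and $T\ge16$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript says otherwise.

\subsection{Contextual Pricing with Corruptions}\label{sec:model}

An adversary fixes a hidden parameter $\theta^\star\in\Ball$. Each round $t=1,\dots,T$ proceeds as follows.
\begin{enumerate}
\item Knowing the algorithm and all its past random choices, the adversary picks a context $x_t\in\Ball$ with value $v_t:=\ip{\theta^\star}{x_t}\in[0,1]$, and a hidden mark $c_t\in\{0,1\}$.
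\item The seller sees $x_t$ and draws a price $p_t\in[0,1]$.
\item If $c_t=0$, the round is \emph{clean} and she observes $y_t=\mathbf 1\{p_t\le v_t\}$. If $c_t=1$, the round is \emph{corrupted} and the adversary chooses $y_t$ after seeing $p_t$.
\end{enumerate}
The adversary has \emph{budget} $C$ if $\sum_tc_t\le C$ always. This order of moves is that of \citet{KSCM}. It includes the adversaries of \citet{KLPS} and \citet{PPS}, who fix a perturbed value before the price is drawn. The loss and the regret are
\[
\ell_t:=v_t-p_t\mathbf 1\{p_t\le v_t\},\qquad \Reg_T:=\sum_{t=1}^T\ell_t .
\]
Charging any other loss in $[0,1]$ on corrupted rounds changes $\Reg_T$ by at most $C$.

Our algorithms may name any real price. A negative price is implemented by posting $0$ and recording $y_t=1$. A price above $1$ is implemented by posting $1$ and recording $y_t=0$. For the named price $p_t$, clean feedback is still $\mathbf 1\{p_t\le v_t\}$. We also still have $0\le\ell_t\le1$, and $\ell_t\le v_t-p_t$ whenever $p_t\le v_t$. Rounds with $x_t=0$ have no loss and are ignored.

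\subsection{Log-Concave Densities and Concentration}

Linear images of log-concave distributions are log-concave. We also use Borell's lemma \citep{Borell} in the following standard form; see also \citet{LV}. There is an absolute constant $\Lambda\ge1$ such that every real log-concave random variable $W$ with $\E|W|=1$ satisfies
\begin{equation}\label{eq:borell}
\E\, e^{|W|/\Lambda}\le2 .
\end{equation}

Let $\mathcal F_t$ contain the history, $x_t$ and $c_t$, but not the seller's round-$t$ coins. Write $\E_t:=\E[\,\cdot\mid\mathcal F_t]$.

\begin{lemma}\label{lem:conc}
Let $Y_t\in[0,\bar Y]$ be $\mathcal F_{t+1}$-measurable, and let $\beta\in(0,1)$. Each of the following holds with probability at least $1-\beta$:
\[
\sum_{t}Y_t\le2\sum_t\E_tY_t+\bar Y\log\tfrac1\beta,
\qquad
\sum_t\E_tY_t\le2\sum_tY_t+2\bar Y\log\tfrac1\beta .
\]
\end{lemma}
\begin{proof}
Rescale so that $\bar Y=1$. On $[0,1]$ we have $e^y\le1+2y$ and $e^{-y}\le1-y/2$. Hence $\exp\sum_t(Y_t-2\E_tY_t)$ and $\exp\sum_t(\E_tY_t/2-Y_t)$ have mean at most $1$. Apply Markov's inequality.
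\end{proof}

\section{Pricing with an Unknown Corruption Budget}\label{sec:unknown}

We divide the rounds into \emph{selling rounds} and \emph{learning rounds}. Learning rounds produce a \emph{hint} $h_t$ that is close to $v_t$ on average. A hint is not a usable price, since an arbitrarily small overestimate loses the sale. Selling rounds convert hints into prices. Throughout this section $N\ge1$ is a parameter, to be read as the number of rounds, and $\varepsilon:=1/N$.

\subsection{Selling with a Two-Level Price Test}\label{sec:sell}

Let $\mathcal N$ be an $\varepsilon$-net of $\Ball$ with $|\mathcal N|\le(3/\varepsilon)^d$. Each point has a weight, initially $1$. Given $x_t$, let $m_t$ be a weighted median of $\ip{\theta}{x_t}$ over $\theta\in\mathcal N$. Define two price levels and a probability by
\begin{equation}\label{eq:levels}
p_t^-:=m_t-2\varepsilon,\qquad p_t^+:=m_t+2\varepsilon,\qquad
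\pi_t:=\tfrac12\min\{1,(h_t-m_t)_+\}.
\end{equation}
The mediator of \citet{YB} can test both levels on the same threshold. Our seller may never see $x_t$ again, so she uses the hint to choose one. She posts $p_t^+$ with probability $\pi_t$ and $p_t^-$ otherwise. The test is \emph{certified} in two cases:
\begin{itemize}
\item If $p_t^-$ is rejected, she halves the weight of every $\theta$ with $\ip{\theta}{x_t}\ge m_t$.
\item If $p_t^+$ is accepted, she halves the weight of every $\theta$ with $\ip{\theta}{x_t}\le m_t$.
\end{itemize}
Otherwise the weights do not change. The next two lemmas show that certified tests are rare, and that they account for all the loss beyond the error of the hint.

\begin{lemma}\label{lem:cert}
At most $3C+4d\log(3N)$ tests are certified.
\end{lemma}
\begin{proof}
Take $\theta^\circ\in\mathcal N$ within distance $\varepsilon$ of $\theta^\star$. On a clean round, rejection of $p_t^-$ implies $\ip{\theta^\circ}{x_t}<m_t$, and acceptance of $p_t^+$ implies $\ip{\theta^\circ}{x_t}>m_t$. So the weight of $\theta^\circ$ stays at least $2^{-C}$. Each certified test multiplies the total weight by at most $3/4$. After $k$ of them, $2^{-C}\le(3/4)^k(3N)^d$.
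\end{proof}

\begin{lemma}\label{lem:test}
On a clean selling round, let $\zeta_t$ be the conditional probability that the test is certified. The conditional expected loss is at most $2\zeta_t+|h_t-v_t|+6\varepsilon$.
\end{lemma}
\begin{proof}
If $v_t<p_t^-$, then $\zeta_t=1-\pi_t\ge1/2$ and the loss is at most $1$.

If $p_t^-\le v_t<p_t^+$, the expected loss is at most $4\varepsilon+\pi_t$, and $\pi_t\le|h_t-m_t|\le|h_t-v_t|+2\varepsilon$.

If $v_t\ge p_t^+$, both levels are accepted and $\zeta_t=\pi_t$. The loss is at most
\[
\min\{1,v_t-m_t+2\varepsilon\}\le\min\{1,(h_t-m_t)_+\}+|h_t-v_t|+2\varepsilon
=2\zeta_t+|h_t-v_t|+2\varepsilon.\qedhere
\]
\end{proof}

\subsection{Learning Values from Sparse Queries}\label{sec:learn}

A learning round may lose the sale, so we must bound the number of such rounds as well as $\sum_t|h_t-v_t|$. We maintain a probability density $f_t$ on $\Ball$, initially uniform. The hint and its \emph{spread} are
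\begin{equation}\label{eq:hint}
h_t:=\E_{\theta\sim f_t}\ip{\theta}{x_t},\qquad
s_t:=\E_{\theta\sim f_t}\bigl|\ip{\theta}{x_t}-h_t\bigr|\in(0,1].
\end{equation}
Round $t$ is a learning round with probability $s_t$, and $I_t$ denotes the indicator of this event. On a learning round the seller posts $h_t$, sets $\sigma_t:=2y_t-1$, and updates
\begin{equation}\label{eq:update}
f_{t+1}(\theta):=\frac{f_t(\theta)}{Z_t}\exp\Bigl(\frac{\kappa}{s_t}\,
\phi\bigl(\sigma_t(\ip{\theta}{x_t}-h_t)\bigr)\Bigr),
\qquad \phi(u):=\min\{u,2u\}.
\end{equation}
Here $Z_t$ normalizes the density, and $0<\kappa\le\kappa_0:=1/(128\Lambda^2)$ is a step size. On all other rounds $f_{t+1}=f_t$. Since $\phi$ is concave, every $f_t$ is log-concave.

The factor $1/s_t$ has two roles. It cancels the sampling probability, so a corrupted round does only $O(\kappa)$ expected harm to $\theta^\star$. It also matches the update to the scale of the density, so the kink of $\phi$ removes a fixed fraction of the mass whatever the answer is.

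\begin{lemma}\label{lem:mass}
On every learning round, clean or corrupted, $Z_t\le1-\kappa/4$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

In Section~\ref{sec:known} the procedure receives only some of the rounds, which we call \emph{active}. Whether a round is active is decided before the procedure draws its coins. In this section we include that decision in $\mathcal F_t$, and sums run over active rounds.

\begin{lemma}\label{lem:learn}
Let $Q:=\sum_t(I_t+|h_t-v_t|)$.
\begin{enumerate}
\item If the expected number of active rounds is at most $N$, then $\E Q=O(C+\kappa^{-1}d\log(2N))$.
\item If $N=T$, $\beta\le1/e$ and $\kappa\le\kappa_0/\log(1/\beta)$, then $Q=O(C+\kappa^{-1}d\log T)$ with probability at least $1-2\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

\subsection{The Learn--Sell Algorithm}

Algorithm~\ref{alg:ls} interleaves the two procedures, and Theorem~\ref{thm:unknown} states its guarantee.

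\begin{algorithm}[H]
\caption{Learn--Sell}\label{alg:ls}
\begin{algorithmic}[1]
\Require $N\ge1$ and $\kappa\in(0,\kappa_0]$.
\State Initialize the uniform density on $\Ball$ and unit weights on a $(1/N)$-net.
\For{each active round $t$}
\State Compute $h_t$ and $s_t$ by \eqref{eq:hint}, and draw $I_t\sim\mathrm{Bernoulli}(s_t)$.
\If{$I_t=1$}
\State Post $h_t$ and update the density by \eqref{eq:update}.
\Else
\State Run the two-level test \eqref{eq:levels}, and update the weights if it is certified.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:unknown}
For every $C$ and every adversary with budget $C$, Algorithm~\ref{alg:ls} satisfies the following.
\begin{enumerate}
\item Let $\kappa=\kappa_0$, and suppose that the expected number of active rounds is at most $N$. Then their expected total loss is $O(C+d\log(2N))$. In particular, with $N=T$ and all rounds active,
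\[
\E\,\Reg_T=O(C+d\log T).
\]
\item Let $\delta\in(0,1)$, $\kappa=\kappa_0/\log(4/\delta)$ and $N=T$, with all rounds active. With probability at least $1-\delta$,
\[
\Reg_T=O\bigl(C+d\log T\log(2/\delta)\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

Neither additive term can be improved. A seller who is unsure of $C$ must recheck every direction on every time scale up to the largest budget she allows for. We state the bound for a general largest budget $K$, so that $K=T$ is the case of unknown $C$.

\begin{proposition}\label{prop:adapt}
For every $a\ge1$ there is a constant $K_a$ such that the following holds for integers $K_a\le K\le T$. Each hypothesis is required for all $C\le K$ and all adversaries with budget $C$.
\begin{enumerate}
\item Let $\delta\le1/25$ and $K\ge(d\log(1/\delta))^4$. If a seller satisfies $\Prb(\Reg_T>aC+b)\le\delta$, then $b=\Omega_a(d\log K\log(1/\delta))$.
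\item Let $K\ge(4d)^4$. If a seller satisfies $\E\,\Reg_T\le aC+b$, then $b=\Omega_a(d\log K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:adapt}.
\end{proof}

\section{Doubly Logarithmic Regret with a Bounded Corruption Budget}\label{sec:known}

We now replace $\log T$ by $\log\log T$. As in the Learn--Compute--Steer scheme of \citet{YB}, we learn from scratch at increasing accuracies on sparse rounds, and sell using the previous accuracy in the meantime. Here the learning rounds are random and so rare that the adversary is unlikely to hit any of them. The searches themselves therefore need not be robust.

\subsection{Bracket Searches}\label{sec:bracket}

A \emph{search} has an accuracy $\varepsilon\in(0,1]$ and a branching factor $B\ge2$. Put $z:=\varepsilon/(4Bd)$. The search maintains a compact convex set $P$, initially $\Ball$. Its \emph{bracket} at a context $x$ is the interval $\{\ip{\theta}{x}:\theta\in P\}$, or $\{0\}$ if $P$ is empty. It \emph{resolves} $x$ if the bracket has length at most $\varepsilon$.

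At an unresolved context, let $q_0$ be such that $\{\ip{\theta}{x}\le q_0\}$ contains a $1/B$ fraction of the volume of $P+z\Ball$. The search \emph{proposes} the price $q:=q_0-z$. If it is told \textsc{yes}, it intersects $P$ with $\{\ip{\theta}{x}\ge q\}$. If it is told \textsc{no}, it intersects $P$ with $\{\ip{\theta}{x}\le q\}$. The following lemma is the volume argument of \citet{LPS}.

\begin{lemma}\label{lem:search}
Let $H:=d\log(8Bd/\varepsilon)$. Whether or not the answers are truthful, a search receives at most $4BH$ answers, of which at most $1+H/\log B$ are \textsc{no}.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:layer}.
\end{proof}

\subsection{The Layered Learn--Sell Algorithm}

Fix $K\ge1$ and $\alpha\in(0,1/2]$. Put $\eta:=\alpha/4$ and
\begin{equation}\label{eq:scales}
S_1:=\max\{K^2,(40d/\eta)^{2/\eta}\},\qquad S_{j+1}:=S_j^{1+\eta},\qquad
J:=\min\{j:S_j\ge T\}.
\end{equation}
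\emph{Layer} $j\le J$ consists of three searches with accuracy $\varepsilon_j:=S_j^{-2}$ and branching factor $B_j$. We take $B_1:=2$ and $B_j:=S_j^\eta$ for $j\ge2$.

The \emph{level} $j_t$ of round $t$ is the first layer containing a search that does not resolve $x_t$, or $J+1$ if there is none. If $j_t\ge2$, all three searches of layer $j_t-1$ resolve $x_t$. We then let $g_t$ be the median of the lower ends of their brackets.

A round of level $j\le J$ becomes a \emph{probe} of layer $j$ with probability $1/S_j$. A probe normally avoids posting a proposal below $g_t$, because a sale at $g_t$ already answers it. If that sale ever fails, the search becomes \emph{wary}, and its proposals are posted unchanged from then on.

\begin{algorithm}[H]
\caption{Layered Learn--Sell}\label{alg:layer}
\begin{algorithmic}[1]
\Require $T$, $K\ge1$ and $\alpha\in(0,1/2]$.
\State Initialize the layers, with no search wary, and Algorithm~\ref{alg:ls} with $N=S_1^2$ and $\kappa=\kappa_0$.
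\For{$t=1,\dots,T$}
\State Compute $j=j_t$. If $j\le J$, make the round a probe with probability $1/S_j$.
\If{the round is not a probe}
\State If $j=1$, pass the round to Algorithm~\ref{alg:ls}. Otherwise post $g_t$.
\Else
\State Take the first search of layer $j$ that does not resolve $x_t$, and its proposal $q_t$.
\If{$j\ge2$, the search is not wary, and $q_t\le g_t$}
\State Post $g_t$. If $y_t=1$, tell the search \textsc{yes}. Otherwise make it wary.
\Else
\State Post $q_t$. Tell the search \textsc{yes} if $y_t=1$ and \textsc{no} otherwise.
\EndIf
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

A layer is \emph{broken} once two of its probes have fallen on corrupted rounds, and \emph{intact} until then. Three searches per layer make the probability of breaking quadratically small. This outweighs the time for which a broken layer remains in use.

\begin{lemma}\label{lem:layer}
For each layer $j\le J$, the following statements hold.
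\begin{enumerate}
\item The layer is probed at most $M_j:=40B_jd\log S_j\le S_j^{2\eta}$ times. If $j\ge2$, at most $12d/\eta$ of its probes yield \textsc{no}.
\item If $j_t=j+1$ and layer $j$ is intact, then $v_t-\varepsilon_j\le g_t\le v_t$.
\item Some probe of the layer is corrupted with probability at most $C/S_j$. The layer is ever broken with probability at most $\gamma_j:=\min\{1,C^2/S_j^2\}$.
\item The expected number of rounds of level $j+1$ is at most $S_j^{1+\alpha}$. The expected number of those that occur while layer $j$ is broken is at most $\gamma_jS_j^{1+\alpha}$.
\end{enumerate}
Moreover, the expected number of rounds of level $1$ is at most $S_1^2$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:layer}.
\end{proof}

\begin{theorem}\label{thm:known}
Against every adversary with budget $C$, Algorithm~\ref{alg:layer} satisfies
\[
\E\,\Reg_T\le O_\alpha\bigl(d\log(2dK)+d\log\log T\bigr)+
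\begin{cases}O(C),&C\le K,\\ O(C^{1+\alpha}),&C>K.\end{cases}
\]
In particular, if $C$ is known, then $K=\max\{C,1\}$ and $\alpha=1/2$ give
\[
\E\,\Reg_T=O(C+d\log d+d\log\log T).
\]
If nothing is known about $C$, then $K=1$ gives $O_\alpha(C^{1+\alpha}+d\log d+d\log\log T)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:layer}.
\end{proof}

\subsection{Lower Bounds}

The guarantee for $C\le K$ is optimal once $K$ is polynomially large in $d$. The $\log\log T$ term below is the obstruction of \citet{KL}, which we prove in our normalization for completeness.

\begin{proposition}\label{prop:known}
For $C\le T$, every seller has expected regret at least $C/4$ against some adversary with budget $C$. Under the hypotheses of Proposition~\ref{prop:adapt}(2),
\[
b=\Omega_a(d\log K+d\log\log T).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

Randomization is needed to separate $C$ from either $d$ or $\log\log T$.

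\begin{proposition}\label{prop:det}
Let $1\le C\le T$ and $n:=\max\{d-1,1\}$. Suppose that a deterministic seller has regret at most $R$ against every adversary with budget $C$, where $R\ge2$. Then
\[
R\ge\tfrac12\min\{nC,\lfloor T/n\rfloor-C\}
\qquad\text{and}\qquad R\log R=\Omega(C\log\log T).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{remark}[The earlier impossibility result]\label{rem:ggps}
With $d=1$ and $C=\lceil\log\log T\rceil$, the second inequality excludes regret $O(C+\log\log T)$ for deterministic sellers. We do not claim this conclusion as new, since \citet{GGPS} give a lower bound against that rate. We cite their result as summarized in their abstract and by \citet{KSCM}, and we have not checked its exact hypotheses. Theorem~\ref{thm:known} shows that such an impossibility cannot extend to the expected regret of a randomized seller in the protocol of Section~\ref{sec:model}. An adversary can aim at the probes of a deterministic seller, whereas a marked round hits a probe of our layer $j$ with probability at most $1/S_j$.
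\end{remark}

\section{Conclusion}

We have shown that a corrupted round costs a randomized seller only a constant, in every dimension. Among guarantees linear in $C$, the optimal additive term is $\Theta(d\log T)$ in expectation and $\Theta(d\log T\log(1/\delta))$ at confidence $1-\delta$. Under a promise $C\le K$, the expected additive term falls to $\Theta(d\log K+d\log\log T)$. These statements hold when $T$ and $K$ are at least a fixed polynomial in $d$ and $\log(1/\delta)$.

Some questions remain. For exactly known $C$, our bound contains the same $d\log d$ term as that of \citet{LPS}, and we have not shown it to be necessary. Our two-level test uses an exponentially large net, and we do not know whether polynomial-time sellers can attain these rates. We also have not determined the optimal regret when the adversary may mark a round after seeing its price.

\appendix

\section{Proofs for Section~\ref{sec:unknown}}

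\subsection{The estimator and the regret of Learn--Sell}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Fix $\sigma_t$, draw $\theta\sim f_t$, and put $W:=\sigma_t(\ip{\theta}{x_t}-h_t)/s_t$. Then $W$ is log-concave, $\E W=0$ and $\E|W|=1$. Since $\phi$ is positively homogeneous, $Z_t=\E e^{\kappa\phi(W)}$. From $\phi(u)=(3u-|u|)/2$ we get $\E\phi(W)=-1/2$.

We use $e^u\le1+u+\frac12u^2e^{u_+}$, together with $|\phi(W)|\le2|W|$ and $\phi(W)\le|W|$. This gives
\[
Z_t\le1-\kappa/2+2\kappa^2\,\E\bigl[W^2e^{\kappa|W|}\bigr].
\]
Now $W^2\le8\Lambda^2e^{|W|/(2\Lambda)}$ and $\kappa\le1/(2\Lambda)$. By \eqref{eq:borell}, the last expectation is at most $16\Lambda^2$. Hence $Z_t\le1-\kappa/2+32\Lambda^2\kappa^2\le1-\kappa/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
Let $\nu$ be uniform on $(1-\varepsilon)\theta^\star+\varepsilon\Ball$. This set lies in $\Ball$ and within distance $2\varepsilon$ of $\theta^\star$. Define
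\[
\Phi_t:=\mathrm{KL}(\nu\,\|\,f_t)\ge0,\qquad
e_t:=\E_{\theta\sim\nu}\bigl|\ip{\theta}{x_t}-h_t\bigr|\le2,\qquad
w_t:=\min\{e_t,\,2\varepsilon+2c_t\}.
\]
These quantities are $\mathcal F_t$-measurable. We have $\Phi_1=d\log N$ and $|h_t-v_t|\le e_t+2\varepsilon$.

\emph{One step.} On a learning round, put $U(\theta):=\sigma_t(\ip{\theta}{x_t}-h_t)$. Always $\E_\nu(-U)_+\le e_t\le2$. If the round is clean, then $U(\theta^\star)\ge0$, so $U\ge-2\varepsilon$ on the support of $\nu$. In both cases $\E_\nu(-U)_+\le w_t$. Since $\phi(u)=|u|-3(-u)_+$, we obtain $\E_\nu\phi(U)\ge e_t-3w_t$.

By \eqref{eq:update}, a learning round changes the potential by $\log Z_t-(\kappa/s_t)\E_\nu\phi(U)$. Lemma~\ref{lem:mass} therefore gives, on every active round,
\begin{equation}\label{eq:step}
\Phi_{t+1}\le\Phi_t-G_t+D_t,\qquad
G_t:=\kappa I_t\Bigl(\frac14+\frac{e_t}{s_t}\Bigr),\qquad
D_t:=3\kappa I_t\frac{w_t}{s_t}.
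\end{equation}
The mark $c_t$ is fixed before $I_t$ is drawn, so
\begin{equation}\label{eq:drift}
\E_tG_t\ge\kappa e_t,\qquad \E_tD_t=3\kappa w_t\le6\kappa(\varepsilon+c_t).
\end{equation}
In particular,
\begin{equation}\label{eq:Q}
Q\le\frac4\kappa\sum_tG_t+\frac1\kappa\sum_t\E_tG_t+\sum_t2\varepsilon .
\end{equation}

\emph{Part 1.} By assumption, $\E\sum_t\varepsilon\le1$. Summing \eqref{eq:step} and using \eqref{eq:drift} gives $\E\sum_tG_t\le d\log N+6\kappa(C+1)$. By \eqref{eq:Q},
\[
\E Q\le5\kappa^{-1}d\log N+30C+32 .
\]

\emph{Part 2.} We first show that the potential bounds its own increments. The Donsker--Varadhan inequality states that $\E_\nu F\le\mathrm{KL}(\nu\|f_t)+\log\E_{f_t}e^F$. Apply it to $F(\theta)=|\ip{\theta}{x_t}-h_t|/(\Lambda s_t)$ and use \eqref{eq:borell}. This yields $e_t/s_t\le\Lambda(\Phi_t+1)$. Since $w_t\le e_t$,
\[
0\le G_t,D_t\le3\kappa\Lambda(\Phi_t+1).
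\]

Put $A:=2\bigl(d\log T+1+12\kappa(C+1)\bigr)$. Let $\tau$ be the first $t\le T+1$ with $\Phi_t+1>A$, or $\infty$ if there is none. The variables $D_t\mathbf 1\{t<\tau\}$ and $G_t\mathbf 1\{t<\tau\}$ are at most $\bar Y:=3\kappa\Lambda A$. The condition on $\kappa$ gives $\bar Y\log(1/\beta)\le A/2$. By Lemma~\ref{lem:conc} and \eqref{eq:drift}, with probability at least $1-2\beta$,
\[
\sum_{t<\tau}D_t\le12\kappa(C+1)+A/2,\qquad
\sum_{t<\tau}\E_tG_t\le2\sum_{t<\tau}G_t+A .
\]
On this event, $\Phi_1+1+\sum_{t<\tau}D_t\le A$. If $\tau$ were finite, \eqref{eq:step} would give $\Phi_\tau+1\le A$, contrary to its definition. So $\tau=\infty$. Then \eqref{eq:step} gives $\sum_tG_t\le A$, and hence $\sum_t\E_tG_t\le3A$. By \eqref{eq:Q}, $Q\le7A/\kappa+2=O(C+\kappa^{-1}d\log T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Let $\chi_t$ indicate that round $t$ is a selling round with a certified test. Put $\ell'_t:=(1-I_t)\ell_t$, so that $\ell_t\le I_t+\ell'_t$. On clean rounds apply Lemma~\ref{lem:test} conditionally on $I_t=0$, and on corrupted rounds use $\ell_t\le1$. We obtain
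\begin{equation}\label{eq:sellloss}
\E_t\ell'_t\le2\E_t\chi_t+|h_t-v_t|+6\varepsilon+c_t .
\end{equation}
Thus the expected total loss is at most $\E Q+2\E\sum_t\chi_t+6+C$. Lemmas~\ref{lem:cert} and~\ref{lem:learn}(1) prove part~1.

For part~2, let $\beta:=\delta/4$. With probability at least $1-4\beta$, the conclusion of Lemma~\ref{lem:learn}(2) holds together with the following two bounds from Lemma~\ref{lem:conc}:
\[
\sum_t\ell'_t\le2\sum_t\E_t\ell'_t+\log\tfrac1\beta,\qquad
\sum_t\E_t\chi_t\le2\sum_t\chi_t+2\log\tfrac1\beta .
\]
With \eqref{eq:sellloss}, these give $\Reg_T\le2Q+8\sum_t\chi_t+9\log(1/\beta)+12+2C$. Lemma~\ref{lem:cert} and the value of $\kappa$ complete the proof.
\end{proof}

\subsection{The cost of not knowing the budget}\label{app:adapt}

Our lower bounds use the following \emph{block instances}. Let $n:=\max\{d-1,1\}$, and let $u\in[0,\infty)^n$ satisfy $\|u\|_2\le1/2$. For $d\ge2$, with standard basis $\mathbf e_1,\dots,\mathbf e_d$, put
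\[
x^{(i)}:=\frac{\mathbf e_d+\mathbf e_i}{\sqrt2},\qquad
\theta^\star:=\frac{\mathbf e_d}{\sqrt2}+\sqrt2\sum_{i=1}^nu_i\mathbf e_i .
\]
For $d=1$, put $x^{(1)}:=1$ and $\theta^\star:=1/2+u_1$. In both cases $\theta^\star\in\Ball$, and $x^{(i)}$ has value $1/2+u_i$. Block $i$ presents $x^{(i)}$ for $L$ consecutive rounds. Any rounds after block $n$ have context $0$.

The \emph{reference run} has $u=0$ and no corruption. The \emph{$i$-th alternative} has $u_i=1/2$ and all other coordinates zero. Call a price \emph{high} if it exceeds $1/2$. Within the blocks of the reference run, a high price loses $1/2$. In block $i$ of the $i$-th alternative, a price that is not high loses at least $1/2$.

\begin{proof}[Proof of Proposition~\ref{prop:adapt}]
\emph{Part 1.} If $b\ge\sqrt K$, then $b\ge K^{1/4}d\log(1/\delta)$ and we are done. Assume $b<\sqrt K$. Set
\[
L:=\lfloor K/n\rfloor,\qquad r:=\lceil10a\rceil+6,\qquad t_k:=(\lfloor b\rfloor+1)r^k,
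\]
and let $m$ be the largest integer with $t_m\le L$. Since $d\le K^{1/4}$, we have $L/t_0\ge K^{1/4}/4$. So $m=\Omega_a(\log K)$ when $K_a$ is large enough.

Fix a block $i$ and an index $0\le k<m$. The \emph{window} $(i,k)$ consists of positions $t_k+1,\dots,t_{k+1}$ of block $i$. Let $X_{i,k}$ count the high prices in this window in the reference run. Let $\mathcal E$ be the event that the reference run has regret at most $b$. Then $\Prb(\mathcal E)\ge1-\delta$, and $X_{i,k}\le2b\le2t_k$ on $\mathcal E$.

Consider the following adversary for the $i$-th alternative. It draws a set $V$ containing each round of the window independently with probability $1/r$. It corrupts the first $t_k$ rounds of block $i$ and, if $|V|\le4t_k$, the rounds of $V$. On corrupted rounds it answers as if the value were $1/2$. Its budget is $C:=5t_k\le t_{k+1}\le K$.

Couple this run with the reference run by giving the seller the same coins, and condition on a reference run in $\mathcal E$. The set $V$ contains all its high rounds in the window with probability $r^{-X_{i,k}}$. Independently, $V$ has at most $2t_k$ other elements with probability at least $1/2$, by Markov's inequality. If both events occur, then $|V|\le4t_k$, and the two runs have the same prices and feedback through the end of the window. The alternative run then has regret at least
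\[
\tfrac12(t_{k+1}-t_k-X_{i,k})\ge\tfrac12(r-3)t_k>(5a+1)t_k\ge aC+b .
\]
The hypothesis therefore gives $\E[\mathbf 1_{\mathcal E}\,r^{-X_{i,k}}]\le2\delta$.

Put $\xi:=\log(1/\delta)/(2\log r)$. Then $\Prb(\mathcal E,\,X_{i,k}<\xi)\le2\delta r^\xi=2\sqrt\delta$. Hence
\[
\Prb(\mathcal E,\,X_{i,k}\ge\xi)\ge1-\delta-2\sqrt\delta\ge\tfrac12 .
\]
Summing over the $nm$ disjoint windows,
\[
b\ge\E\Bigl[\mathbf 1_{\mathcal E}\cdot\tfrac12\sum_{i,k}X_{i,k}\Bigr]\ge\frac{nm\xi}4=\Omega_a\bigl(d\log K\log(1/\delta)\bigr).
\]

\emph{Part 2.} Regret is nonnegative, so Markov's inequality gives $\Prb(\Reg_T>25aC+25b)\le1/25$. Since $\log25<4$, part~1 applies with $25a$ in place of $a$, after enlarging $K_a$.
\end{proof}

\section{Proofs for Section~\ref{sec:known}}

\subsection{Searches, layers and regret}\label{app:layer}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Consider one answer. Let $P'$ be the updated set, and write $\widehat P:=P+z\Ball$.

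After \textsc{no}, we have $P'+z\Ball\subseteq\widehat P\cap\{\ip{\theta}{x}\le q_0\}$. So the volume of the enlarged set is multiplied by at most $1/B$.

After \textsc{yes}, we have $P'+z\Ball\subseteq\widehat P\cap\{\ip{\theta}{x}\ge q_0-2z\}$. Let $\psi$ be the density of $\ip{\theta}{x}$ for $\theta$ uniform on $\widehat P$. Its support has length $w>\varepsilon$, because $x$ is unresolved. The convex body $\widehat P$ contains the two cones joining any section $\{\ip{\theta}{x}=u\}$ to its extreme points in the directions $\pm x$. These cones occupy a fraction $\psi(u)w/d$ of its volume, so $\psi\le d/\varepsilon$. The slab between $q_0-2z$ and $q_0$ therefore has relative volume at most $2zd/\varepsilon=1/(2B)$. Hence the volume is multiplied by at most $1-1/(2B)$.

The volume starts at no more than $2^d\,\mathrm{vol}(\Ball)$, and it is at least $z^d\,\mathrm{vol}(\Ball)$ while $P\ne\emptyset$. The logarithm of the ratio is $H$. Once $P$ is empty there are no further answers. Thus there are at most $1+H/\log B$ answers \textsc{no} and at most $1+2BH$ answers \textsc{yes}. Since $H\ge2$ and $B\ge2$, the sum is at most $4BH$.
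\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
\emph{Part 1.} By \eqref{eq:scales}, $S_j^{\eta/2}\ge40d/\eta$. Hence $2\le B_j\le S_j^\eta$ and $8B_jd\le S_j$. So Lemma~\ref{lem:search} applies with $H\le3d\log S_j$.

Every probe either answers a search or makes it wary, and the latter happens at most once per search. The number of probes is thus at most $3(12B_jd\log S_j+1)\le M_j$. Using $\log y\le\sqrt y$,
\[
40d\log S_j=(40d/\eta)\log(S_j^\eta)\le S_j^{\eta/2}S_j^{\eta/2},
\]
so $M_j\le S_j^{2\eta}$. For $j\ge2$, the number of answers \textsc{no} is at most $3(1+3d/\eta)\le12d/\eta$.

\emph{Part 2.} Suppose that a search has been probed only on clean rounds. Then all its answers are truthful. This includes a \textsc{yes} obtained by posting $g_t$, since then $q_t\le g_t\le v_t$. So its set $P$ contains $\theta^\star$. An intact layer has at least two such searches. If $j_t=j+1$, both resolve $x_t$, and the lower ends of their brackets lie in $[v_t-\varepsilon_j,v_t]$. The median of three numbers lies in any interval containing two of them.

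\emph{Part 3.} Let $Y_k$ indicate that the $k$-th corrupted round exists and is a probe of layer $j$. The mark is fixed before the probe coin is drawn, so $\Prb(Y_k=1\mid Y_1,\dots,Y_{k-1})\le1/S_j$. Take a union bound over indices $k\le C$, and another over pairs of indices.

\emph{Part 4.} For $i\le J$ and any $\mathcal F_t$-measurable events $\mathcal A_t$, the probe rule and part~1 give
\begin{equation}\label{eq:count}
\E\sum_t\mathbf 1\{\mathcal A_t,\ j_t=i\}
=S_i\,\E\sum_t\mathbf 1\{\mathcal A_t,\ t\text{ is a probe of layer }i\}
\le S_iM_i\,\Prb\Bigl(\bigcup_t\mathcal A_t\Bigr).
\end{equation}
For $j<J$ we have $S_{j+1}M_{j+1}\le S_j^{(1+\eta)(1+2\eta)}\le S_j^{1+\alpha}$. Apply \eqref{eq:count} with $i=j+1$. Take $\mathcal A_t$ first to be the sure event, and then the event that layer $j$ is broken before round $t$. For $j=J$, both claims follow from $T\le S_J$ and part~3.

Finally, \eqref{eq:count} with $i=1$ bounds the expected number of rounds of level $1$ by $S_1M_1\le S_1^2$.
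\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
We use $S_{j+1}\ge4S_j$, $\log S_1=O_\alpha(\log(2dK))$ and $J=O_\alpha(\log\log T)$, all of which follow from \eqref{eq:scales}. Corrupted rounds cost at most $C$. Every clean round belongs to one of the following three groups.

\emph{Rounds of level $1$.} The probes cost at most $M_1=80d\log S_1$. The other rounds of level $1$ are the active rounds of Algorithm~\ref{alg:ls}. They are selected before its coins are drawn, and their expected number is at most $N=S_1^2$. By Theorem~\ref{thm:unknown}(1), they cost $O(C+d\log S_1)$ in expectation.

\emph{Clean rounds of level $j+1$ while layer $j$ is intact.} Here $g_t\in[v_t-\varepsilon_j,v_t]$. There are three cases.
\begin{itemize}
\item If $g_t\le p_t\le v_t$, the loss is at most $\varepsilon_j$. By Lemma~\ref{lem:layer}(4), the expected total over all $j$ is at most $\sum_jS_j^{\alpha-1}=O(1)$.
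\item If $p_t>v_t$, then $p_t\ne g_t$. So the round is a probe of layer $j+1$ that yields \textsc{no}. There are at most $12dJ/\eta=O_\alpha(d\log\log T)$ such rounds.
\item If $p_t<g_t$, the round is a probe of a wary search of layer $j+1$. That search became wary when some earlier price $g_{t'}$ was reported as rejected. Layer $j$ was intact then too, so $g_{t'}\le v_{t'}$ and probe $t'$ was corrupted. By Lemma~\ref{lem:layer}(1) and~(3), the expected total is at most $\sum_{i=2}^JM_iC/S_i\le C\sum_iS_i^{-3/4}=O(C)$.
\end{itemize}

\emph{Rounds of level $j+1$ while layer $j$ is broken.} By Lemma~\ref{lem:layer}(4), their expected number is at most
\[
\sum_{j=1}^J\gamma_jS_j^{1+\alpha}
=\sum_{j:\,S_j\le C}S_j^{1+\alpha}+C^2\sum_{j:\,S_j>C}S_j^{-(1-\alpha)} .
\]
Each sum is at most twice its largest term, so the total is at most $4C^{1+\alpha}$. If $C\le K$, then $C\le\sqrt{S_1}$. The first sum is then empty, and the total is at most $2C^2S_1^{-1/2}\le2C$.

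Adding the three groups proves the main bound. For $K=\max\{C,1\}$, use $d\log K=d\log d+d\log(K/d)\le d\log d+K$.
\end{proof}

\subsection{Proofs of the lower bounds}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:known}]
Present $x^{(1)}$ for $C$ rounds, and answer as if its value were $1/2$. This is admissible both for $u=0$ and for the first alternative. In each round the two losses sum to at least $1/2$. One of the two expected regrets is therefore at least $C/4$.

For the second claim, take an uncorrupted block instance with $L:=\lfloor T/n\rfloor\ge\sqrt T$. Draw the $u_i$ independently and uniformly from $[0,1/(4\sqrt n)]$. Fix a block, and let $R_i$ be its expected regret. Given the history and the seller's coins, the value is uniform on an interval in $[1/2,1]$ of some length $\Delta\le1/4$. If the next price is rejected with conditional probability $\rho$, its expected loss is at least
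\begin{equation}\label{eq:kl}
\rho/2+\Delta(1-\rho)^2/2\ge(\rho+2\Delta)/4 .
\end{equation}
The new length is $\rho\Delta$ with probability $\rho$, and $(1-\rho)\Delta$ otherwise. Put $\Psi:=\log\log(1/\Delta)\ge0$. By $\log(1+y)\le y$ and Gibbs' inequality, the expected increase of $\Psi$ is at most
\[
\frac{\rho\log\frac1\rho+(1-\rho)\log\frac1{1-\rho}}{\log(1/\Delta)}
\le\frac{\rho\log\frac1\Delta+\log\frac1{1-\Delta}}{\log(1/\Delta)}
\le\rho+2\Delta .
\]
Sum over the block and use \eqref{eq:kl}. Since $\Delta$ never increases, the final values satisfy
\[
\E\Psi\le\log\log(4\sqrt n)+4R_i,\qquad \E\Delta\le2R_i/L .
\]
If $R_i\le\sqrt L/4$, then $\Delta\le L^{-1/2}$ with probability at least $1/2$, so $\E\Psi\ge\frac12\log\log\sqrt L$. Hence
\[
R_i\ge\tfrac18\log\log\sqrt L-\tfrac14\log\log(4\sqrt n),
\]
and this bound is trivial if $R_i>\sqrt L/4$. Summing over the blocks gives $b\ge\frac n8\log\log T-O(d\log(2d))$. Proposition~\ref{prop:adapt}(2) gives $b=\Omega_a(d\log K)$, and $K\ge2d$. Together these prove the claim.
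\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
The adversary can compute a deterministic seller's price before marking the round.

For the first inequality, use blocks of length $L:=\lfloor T/n\rfloor$. If the reference run has more than $C$ high prices in every block, then $R\ge nC/2$. Otherwise some block $i$ has at most $C$. In the $i$-th alternative, corrupting exactly those rounds reproduces the reference run. This gives $R\ge(L-C)/2$.

For the second inequality, present $x^{(1)}$ in every round, with value in $[1/2,1]$. By Proposition~\ref{prop:known}, $C\le4R$. An uncorrupted run has at most $2R$ rejections. Its first $t$ answers therefore take at most $(t+1)^{2R}$ forms, each produced by an interval of values.

We construct times $t_j$ and nested intervals $V_j$ such that all values in $V_j$ give the same first $t_j$ answers. Start with $t_0:=0$ and $V_0:=[1/2,1]$. Put $t_{j+1}:=t_j+\lceil8R/|V_j|\rceil$. If $t_{j+1}\le T$, choose such an interval $V_{j+1}$ in the lowest third of $V_j$ with
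\[
|V_{j+1}|\ge\tfrac13|V_j|(t_{j+1}+1)^{-2R}.
\]

Values in $V_{j+1}$ produce more than $C$ rejections in $(t_j,t_{j+1}]$. Otherwise an adversary whose value lies in the highest third of $V_j$ could reproduce these answers by corrupting only the rejections in that window. At least $8R/|V_j|-C\ge4R/|V_j|$ sales would then each lose at least $|V_j|/3$, for a total above $R$.

Let $m$ satisfy $t_m\le T<t_{m+1}$. Then $mC\le2R$, so $m+1\le6R/C$. Put $Y_j:=t_j+1+1/|V_j|$, so that $Y_0=3$ and $Y_j\ge3$. We have $t_{j+1}+1\le9RY_j\le Y_j^{R+2}$. For $j<m$ it follows that
\[
Y_{j+1}\le(9RY_j)^{2R+1}\le Y_j^{6R^2}.
\]
Thus $T\le3^{(6R^2)^{m+1}}$, and $\log\log T\le(6R/C)\log(6R^2)+1$. Since $C\le4R$, this is the second inequality.
\end{proof}

\end{document}
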